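# The possible growths of arithmetical complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arithmetical complexity $a_w(n)$ of an infinite word $w$ counts the words of length $n$ read in $w$ along arithmetic progressions. We prove that $a_w(n)^{1/n}$ always tends to an integer $k$, and that $a_w(n)/k^n$ is either bounded or at least linear. Conversely, for every $k\ge1$ and every Hardy-field function $g$ between $n$ and $\exp(ne^{-(\log n)^c})$, we construct a Toeplitz word on $k+1$ letters with $a_w(n)\asymp k^ng(n)$. Combined with the recent quasipolynomial bound in Szemerédi's theorem, this determines all regular orders of growth of arithmetical complexity, over every finite alphabet.

## 1. Introduction

Let $w=w(1)w(2)\cdots$ be an infinite word over an alphabet $\Sigma$ with $d$ letters. Let $\mathcal A(w)$ be the set of words $w(s)w(s+r)\cdots w(s+(n-1)r)$ with $s,r\ge1$. The *arithmetical complexity* $a_w(n)$, introduced by Avgustinovich, Fon-Der-Flaass and Frid [1], is the number of words of length $n$ in $\mathcal A(w)$. A basic problem is to determine how it can grow.

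We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. A word is *Toeplitz* if for every $s$ it is constant on some progression $s,s+r,s+2r,\dots$.

### Previous results

Frid found families with exponential growth [6] and classified the uniformly recurrent words with linear growth [7]. In [8] she obtained Toeplitz words with $a_w(n)\asymp n\,p_u(\lceil\log_p n\rceil)$, where $p_u$ is the factor complexity of a given word $u$ and $p$ is an odd prime. This covers many polynomially bounded orders, but not, for example, $n\log\log n$ or $n^{3/2}/\log n$.

Salimov [19] gave examples of intermediate growth. Cassaigne, Frid and Petrov [4] obtained $a_w(n)\sim Cn^{1+\alpha}$ for a countable family of exponents defined by transcendental equations. For automatic words, Konieczny and Müllner [12] proved that $a_w(n)=k^{n}e^{o(n)}$ with $k$ an integer.

For ordinary factor complexity, Greenfeld, Moreira and Zelmanov [9] solved the corresponding problem up to a rescaling $n\mapsto Cn$, which identifies all exponentials. In that setting $\lambda^n$ occurs, up to constant factors, for every real $\lambda>1$ [14]. We work up to constant factors throughout.

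### New results

Let $r_\ell(n)$ be the largest size of a subset of $[n]=\{1,\dots,n\}$ with no $\ell$-term arithmetic progression. Szemerédi's theorem [21] says that $r_\ell(n)=o(n)$.

**Theorem A.** *Let $w$ be any infinite word. Let $k$ be the largest size of a set $B\subseteq\Sigma$ such that all finite words over $B$ lie in $\mathcal A(w)$.*

*(i) There are $\ell$ and $C$ such that*
$$k^n\le a_w(n)\le k^n\exp\Big(C\,r_\ell(n)\log\frac{en}{r_\ell(n)}\Big).$$
*In particular $a_w(n)^{1/n}\to k$.*

*(ii) Either $a_w(n)\ll k^n$ or $a_w(n)\gg nk^n$.*

Call a function *regular* if it is eventually positive and its germ at $+\infty$ lies in a Hardy field. This includes every eventually positive function built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$.

**Theorem B.** *Let $k\ge1$ and let $g$ be regular. Suppose that $g\asymp1$, or that*
$$n\ll g(n)\ll\exp\big(ne^{-(\log n)^c}\big)\quad\text{for some }0<c<1.\tag{1}$$
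*Then some Toeplitz word over $\{0,\dots,k\}$ has $a_w(n)\asymp k^ng(n)$.*

A 2026 preprint of OpenAI [16, Theorem 1.1] states that for each $\ell\ge3$ there are positive constants such that
$$r_\ell(n)\le C_\ell\, n\exp\big(-c_\ell(\log n)^{\varepsilon_\ell}\big).\tag{2}$$
With this bound, Theorems A and B match.

**Theorem C.** *Let $f$ be regular. There is a word over a $d$-letter alphabet with $a_w\asymp f$ if and only if one of the following holds:*

- *$f(n)\asymp k^n$ for an integer $1\le k\le d$;*
- *$f(n)=k^ng(n)$ for an integer $1\le k<d$ and a function $g$ satisfying* (1).

*The word can always be chosen Toeplitz.*

The preprint [16] is used only for the necessity of the upper bound in (1). Theorems A and B, and the rest of Theorem C, are independent of it. Section 7 shows that this upper bound, asserted for all words, is in fact equivalent to (2).

For example, binary words realize $n\log\log n$, $n^{3/2}/\log n$, every $n^\alpha$ with $\alpha\ge1$, and every $\exp(n^\beta)$ with $0<\beta<1$. No word realizes $(3/2)^n$ or $2^n\sqrt n$. The order $\exp(n/\log\log n)$ is already excluded by Theorem A and the bound $r_\ell(n)\ll n\exp(-(\log\log n)^{c_\ell})$ of [13].

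## 2. Proof of Theorem A(i)

Write $\mathcal A=\mathcal A(w)$ and $\mathcal A_n=\mathcal A\cap\Sigma^n$. Reading a word of $\mathcal A$ along a progression gives another word of $\mathcal A$. Van der Waerden's theorem gives $k\ge1$, and the lower bound is clear. The upper bound uses an inequality of Sauer–Shelah type; compare [10, 11].

Say that $W\subseteq\Sigma^n$ *shatters* $(B_i)_{i\in I}$, where $I\subseteq[n]$ and each $B_i\subseteq\Sigma$ has size $k+1$, if the projection of $W$ to $I$ contains $\prod_{i\in I} B_i$. Let $\operatorname{sh}(W)$ be the number of shattered systems, including the empty system when $W\neq\emptyset$. We claim that
$$|W|\le k^n\operatorname{sh}(W).$$

This is clear for $n=0$. For $n>0$, let $W'$ be the projection of $W$ to $[n-1]$. For $|B|=k+1$, let $W_B=\{v: vB\subseteq W\}$. Since $m\le k+\binom m{k+1}$ for all $m$,
$$|W|\le k|W'|+\sum_B|W_B|.$$
Every system shattered by $W'$ is shattered by $W$. So is every system shattered by $W_B$, extended by $B_n=B$. These systems are distinct, and the claim follows by induction.

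Choose $\ell\ge3$ such that
$$B^\ell\not\subseteq\mathcal A\quad\text{whenever }|B|=k+1.\tag{3}$$
If $\mathcal A_n$ shatters $(B_i)$, then each set $\{i:B_i=B\}$ has no $\ell$-term progression. Thus $\operatorname{sh}(\mathcal A_n)\le(en/r)^{2^dr}$ with $r=r_\ell(n)$. ∎

## 3. Proof of Theorem A(ii)

For $k=1$ this is the Morse–Hedlund theorem, so let $k\ge2$. The argument is in the spirit of work on speeds of hereditary graph classes [5, 15]. We use two standard results.

*Supersaturation* [21, 22]. For fixed $\ell$ and $\beta>0$, and large $n$, every subset of $[n]$ of size at least $\beta n$ contains $\gg n^2$ progressions of length $\ell$.

*Containers* [2, 20]. Fix $\ell$, $D$ and $\gamma>0$. Suppose an $\ell$-uniform hypergraph has $V$ vertices, and each pair of vertices lies in at most $D$ edges. Then there are $e^{o(V)}$ vertex sets, each spanning at most $\gamma V^2$ edges, such that every independent set lies in one of them. (If there are more than $\gamma V^2$ edges, apply [20, Corollary 3.6] with $\tau=V^{-1/\ell}$.)

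A finite or infinite sequence $(B_i)$ of nonempty subsets of $\Sigma$ is a *box* if $B_i\times\cdots\times B_j\subseteq\mathcal A$ for all $i\le j$. It is a *$k$-box* if all its sets have size $k$. Let $Y$ be the set of $k$-boxes $B_0B_1\cdots$. It is nonempty and closed under the shift.

**Case 1: $Y$ is infinite.** For every $n$, some prefix of length $n$ of an element of $Y$ has two possible next terms. Otherwise the elements of $Y$ would be determined by their first $n$ terms.

Let $W_n\subseteq\mathcal A_n$ be the union of the products $B_0\times\cdots\times B_{n-1}$ over $Y$. Every word of $W_n$ has at least $k$ extensions in $W_{n+1}$, and at least $k^n$ words have more. Hence $|W_{n+1}|\ge k|W_n|+k^n$, and $a_w(n)\ge nk^{n-1}$.

Now suppose that $Y$ is finite. There are $s\ge0$ and $q\ge1$ with $B_s=B_{s+q}$ throughout $Y$. By compactness we can enlarge $\ell$ in (3) so that $\ell>s+q$ and
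$$B_s=B_{s+q}\quad\text{for every $k$-box }B_0\cdots B_{\ell-1}.\tag{4}$$
Let $\mathcal Y$ be the finite set of all $q$-periodic sequences $(y_i)_{i\in\mathbb Z}$ of $k$-subsets of $\Sigma$. A *defect* of a word $u$ from $y$ is a position $i$ with $u_i\notin y_i$.

**Case 2: for some $y\in\mathcal Y$ and some letter $a\notin y_0$, replacing $y_0$ by $\{a\}$ gives a box.** For every multiple $i$ of $q$ in $[n]$, at least $k^{n-1}$ words of $\mathcal A_n$ have $i$ as their only defect from $y$. So $a_w(n)\gg nk^n$.

**Case 3: neither case holds.** Then there is $T\ge2$ such that, for all $y\in\mathcal Y$ and $a\notin y_0$,
$$\text{some word }v_{-T}\cdots v_T\notin\mathcal A\text{ has }v_0=a\text{ and }v_j\in y_j\text{ for }j\ne0.\tag{5}$$
We show that $a_w(n)\ll k^n$.

**Lemma 1.** *For every $\varepsilon>0$ there is $\eta>0$ such that all but $O(k^ne^{-\eta n})$ words of $\mathcal A_n$ have at most $\varepsilon n$ defects from some $y\in\mathcal Y$.*

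*Proof.* Choose $\beta$ small in terms of $\varepsilon$, and then $\gamma<\beta$ small in terms of $\beta$. Form a hypergraph on $[n]\times\Sigma$ whose edges are the placements of words of $\Sigma^\ell\setminus\mathcal A$ along progressions. Each pair of vertices lies in at most $\ell^2d^\ell$ edges, and words of $\mathcal A_n$ are independent sets. So $\mathcal A_n$ is covered by $e^{o(n)}$ nonempty products $C_1\times\cdots\times C_n$, in each of which all but $\gamma n^2$ progressions of length $\ell$ read a box.

By (3) and supersaturation, at most $\beta n$ positions have $|C_i|>k$. If at least $\sqrt\beta n$ positions have $|C_i|<k$, the product has size at most
$$k^nd^{\beta n}e^{-\sqrt\beta n/k}\le k^ne^{-2\eta n}$$
for some $\eta>0$. Discard these products. In each remaining product, all but $3\ell\sqrt\beta n^2$ progressions of length $\ell$ read a $k$-box.

Consider pairs $x<x'$ in $[\varepsilon n/4,(1-\varepsilon/4)n]$ with $q\mid x'-x$ and $x'-x\le\varepsilon n/(8\ell)$. Each pair forms the terms of index $s$ and $s+q$ of a progression of length $\ell$ in $[n]$. By (4), for all but $3\ell\sqrt\beta n^2$ of these pairs, $C_x$ and $C_{x'}$ are the same $k$-set.

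Cut this middle range into intervals of length between $\varepsilon n/(32\ell)$ and $\varepsilon n/(16\ell)$, and fix a residue class modulo $q$. If $\beta$ is small enough, then in each interval all but a fraction $\varepsilon/4$ of the class share one $k$-set $C_x$. Adjacent intervals have the same majority set, since otherwise they would contain too many exceptional pairs. These sets define $y\in\mathcal Y$ with $C_x=y_x$ for all but $\varepsilon n$ positions. ∎

Call $u\in\mathcal A_n$ *good* if some $y\in\mathcal Y$ has the following two properties: $u$ has no defect from $y$ in $[n/4,3n/4]$, and $u$ has a defect in $[n/3,2n/3]$ from every other member of $\mathcal Y$. This $y$ is unique.

**Lemma 2.** *For some $\eta>0$, all but $O(k^ne^{-\eta n})$ words of $\mathcal A_n$ are good.*

*Proof.* Apply Lemma 1 with a small $\varepsilon$. Fix $y$, a defect set $D$ with $|D|\le\varepsilon n$, and the letters on $D$. There are $\exp(O(\varepsilon\log(1/\varepsilon))n)$ choices. It suffices to show that each choice gives $O(k^ne^{-\sigma n})$ words that are not good, with $\sigma>0$ independent of $\varepsilon$.

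Suppose there is $i\in D\cap[n/4,3n/4]$. Consider the integers $r\equiv1\pmod q$ with
$$\Big(1-\frac1{2T}\Big)\frac n{5T}<r\le\frac n{5T}.$$
The sets $\{i+jr:0<|j|\le T\}$ are pairwise disjoint subsets of $[n]$. There are $\gg n$ of them, so for small $\varepsilon$ at least half avoid $D$. Since $y_{i+jr}=y_{i+j}$, condition (5) forbids one of the $k^{2T}$ defect-free fillings of each such set. This gives the required saving.

Otherwise, a word that is not good has no defect in $[n/3,2n/3]$ from some $y'\ne y$. Then at least $n/(4q)$ of its letters lie in sets $y_i\cap y_i'$ of size at most $k-1$. This again gives the saving. ∎

To finish Case 3, call a word *bad* if it is not good or has length at most a large constant. Given $u\in\mathcal A_n$, let $m$ and $m'$ be the lengths of its longest bad prefix and its longest bad suffix. By Lemma 2 and part (i), the number of words with $\max(m,m')>n/2$ is
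$$\ll\sum_{n/2<m\le n}k^me^{-\eta m}a_w(n-m)\le k^ne^{-\eta n/2+o(n)}.$$

Suppose $m,m'\le n/2$. All longer prefixes and suffixes are good. Two good prefixes of consecutive lengths determine the same $y$, because the middle half of the longer one contains the middle third of the shorter one. The same holds for suffixes, with positions numbered as in $u$. As $u$ is both a prefix and a suffix of itself, a single $y$ satisfies $u_i\in y_i$ for all $m<i\le n-m'$. The number of these words is therefore
$$\ll k^n\sum_{m,m'}e^{-\eta(m+m')}\ll k^n.\qquad∎$$

## 4. From languages to Toeplitz words

From now on $0\in\Sigma$. Regard a word $u$ of length $m$ as a function on $\mathbb Q$ that vanishes outside $[m]$. A *sample* of $u$ is a word $(u(\alpha+i\beta))_{i\in[n]}$ with $\alpha,\beta\in\mathbb Q$ and $\beta\ne0$.

**Lemma 3.** *Suppose $f(n)/n^2$ is eventually nondecreasing and tends to infinity. Let $\mathcal L$ be a language whose words have altogether $O(f(n))$ distinct samples of length $n$. Then some Toeplitz word $w$ has $\mathcal L\subseteq\mathcal A(w)$ and $a_w\ll f$.*

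*Proof.* We may assume that $f(n)/n^2$ is positive and nondecreasing. List $\mathcal L$ as $u_1,u_2,\dots$, and fix odd primes $\ell_j$ with $\sum_j1/\ell_j\le1/8$.

Fix $j$ and put $\ell=\ell_j$, $m=|u_j|$. Choose $N=N_j$ so that $d(\ell m+1)^2n^2\le2^{-j}f(n)$ for $n>N$. We choose a new prime $p=p_j>3Nm$ with $p\equiv1\pmod\ell$, an element $\zeta\in\mathbb F_p$ of order $\ell$, and $\tau\in\mathbb F_p$, with two properties:

- The points $0$ and $\zeta^a(\tau+y)$, for $0\le a<\ell$ and $y\in[m]$, are distinct. Call this set $S_j$.
- If three distinct points of $S_j$ satisfy $\sum c_iz_i=0$, with integers $0<|c_i|\le N$ and $\sum c_i=0$, then all three are nonzero and have the same $a$.

To see that this is possible, note that each unwanted equation is linear in $\tau$. Its leading coefficient is the image under $e^{2\pi i/\ell}\mapsto\zeta$ of an element of $\mathbb Z[e^{2\pi i/\ell}]$. That element is nonzero, because no three of $0$ and the $\ell$-th roots of unity are collinear. Once $p$ exceeds the norms of these finitely many elements, each equation excludes only one $\tau$. Dirichlet's theorem supplies a large enough $p$.

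Define $x_j:\mathbb F_p\setminus\{0\}\to\Sigma$ by $x_j(\zeta^a(\tau+y))=u_j(y)$, and $x_j=0$ elsewhere. Put
$$w(n)=x_j(n\bmod p_j),\quad\text{where $j$ is least with }p_j\nmid n.$$
This word is Toeplitz. By the Chinese remainder theorem, $u_j\in\mathcal A(w)$ for all $j$.

Take a progression of length $n\ge2$, and let $j$ be least such that $p_j$ does not divide all its terms. If $p_j$ divides the difference, the progression reads a constant word. Otherwise call a position a *hit* if its term lies in $S_j$ modulo $p_j$. All other positions carry $0$. So progressions with at most two hits give $O(n^2)$ words in total. For the others there are three ranges.

*$n\le N_j$.* All hits are nonzero and have the same $a$. Fix hits $i_1<i_2$ with labels $y_1\ne y_2$. Position $i$ is a hit with label $y$ exactly when
$$(i_2-i_1)y=(i_2-i)y_1+(i-i_1)y_2.$$
This equation holds modulo $p_j$ if and only if it holds in $\mathbb Z$. So the word is a sample of $u_j$.

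*$N_j<n\le p_j$.* The positions and residues of two hits determine the progression modulo $p_j$, and hence all but at most one letter. This gives at most $d|S_j|^2n^2\le2^{-j}f(n)$ words.

*$n>p_j$.* Since $x_j$ is invariant under multiplication by $\zeta$, there are at most $p_j^2/\ell_j$ possibilities for the partial word outside the multiples of $p_j$. On those multiples we read a word of $\mathcal A(w)$ of length at most $\lceil n/p_j\rceil$.

Therefore
$$a_w(n)\le Cf(n)+\sum_{j:\,p_j<n}\frac{p_j^2}{\ell_j}\,a_w(\lceil n/p_j\rceil).$$
Since $f(\lceil n/p_j\rceil)\le4f(n)/p_j^2$, induction gives $a_w(n)\le2Cf(n)$. ∎

A *family* is a translation-invariant collection $\mathcal F$ of finite subsets of $\mathbb Z$ that contains $\emptyset$. The *trace* of a set $S$ on a progression $(s+ir)_{i\in[n]}$, with $r\ge1$, is $\{i\in[n]:s+ir\in S\}$. A family is *closed* if it contains all traces of its members.

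Let $\mathcal L_k(\mathcal F)$ consist of the words over $\{0,\dots,k\}$ in which the set of positions of the letter $k$ belongs to $\mathcal F$. The number of such words of length $n$ is
$$F(n)=k^n\Big(1+\sum_{y\le n}\sum_{m\le y}b(m)\Big),\qquad b(m)=\sum_{\substack{S\in\mathcal F\\ \min S=1,\ \max S=m}}k^{-|S|}.\tag{6}$$

**Corollary 4.** *Suppose $\mathcal F$ is closed and $F\asymp f$, where $f(n)/n^{2+\varepsilon}$ is eventually nondecreasing for some $\varepsilon>0$. Then some Toeplitz word over $\{0,\dots,k\}$ has $a_w\asymp f$.*

*Proof.* A sample whose slope $\beta$ has denominator $q$ vanishes outside one residue class modulo $q$. On that class it reads a word of $\mathcal L_k(\mathcal F)$ or the reversal of one. So the number of samples of length $n$ is $\ll n+\sum_{q\le n}qF(\lceil n/q\rceil)\ll f(n)$. Apply Lemma 3. ∎

## 5. Superpolynomial growth

We use standard facts about Hardy fields [18]. The field may be assumed to contain $x$ and the constants, and to be closed under $\exp$ and $\log$. Its elements are eventually monotone and have limits in $[-\infty,\infty]$. In particular the limit of the quotient of derivatives in l'Hôpital's rule always exists. If $g$ is regular, so is $g(e^{ax})$ for $a>0$.

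The *order* of a regular function is $\lim\log g/\log x=\lim xg'/g$. If the order $\alpha$ is finite, then $g(2x)/g(x)\to2^\alpha$.

**Lemma 5.** *Let $\psi$ be regular, with $\psi/\log x\to\infty$ and $\psi/x\to0$. Put $\Delta=\psi-x\psi'$. Then $\psi'$ eventually decreases to $0$, and $\Delta/\log x\to\infty$. If also $\psi\ll xe^{-(\log x)^c}$ with $0<c<1$, then*
$$\Delta/\psi\gg(\log x)^{c-1}\qquad\text{and}\qquad\sqrt{\psi\log x}=o(\Delta).$$

*Proof.* Apply l'Hôpital's rule first to $\psi$ and $x$, and then to $\psi/x$ and $(\log x)/x$, using $(\psi/x)'=-\Delta/x^2$. This gives the first two assertions.

Next, $(\log(x/\psi))'=\Delta/(x\psi)$, and comparison with $(\log x)^c$ gives $\Delta/\psi\gg(\log x)^{c-1}$. This implies the last assertion if eventually $\psi\ge\sqrt x$. Otherwise, comparison with $\log x$ gives $\Delta\gg\psi$, which also implies it. ∎

The next lemma is a colouring version of the constructions of Behrend and Rankin [3, 17].

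**Lemma 6.** *For integers $t\ge0$ and $s\ge1$ there is $C$ with the following property. For all $N,M\ge3$, the set $\{0,\dots,N\}$ can be coloured with at most $M^{C(\log N)^{1/(t+1)}}$ colours so that every nonconstant real polynomial of degree at most $s$ maps at most $2^ts$ points of $[M]$ into any one colour class.*

*Proof.* For $t=0$, give all numbers different colours. For $t\ge1$, put
$$D=\lceil(\log N)^{1/(t+1)}\rceil,\qquad b=\lfloor N^{1/D}\rfloor+1,\qquad S=(s+2)M^{s(s+1)/2}.$$
Let $v(n)\in\{0,\dots,b-1\}^D$ be the vector of base-$b$ digits of $n$. Colour $n$ by the numbers $\lfloor Sv_i(n)/b\rfloor$, together with the colour of $\|v(n)\|^2$ in a colouring of $\{0,\dots,Db^2\}$ for the parameters $(t-1,2s)$. Since $\log(Db^2)\ll(\log N)^{t/(t+1)}$, the number of colours is as claimed.

Suppose such a polynomial $Q$ maps $J\subseteq[M]$ into one class. We may assume $|J|\ge s+2$. On any $s+2$ points of $J$, the vanishing of the divided difference is a relation $\sum c_jQ(j)=0$ with integer coefficients, $\sum c_j=0$ and $\sum|c_j|\le S$. By the first part of the colouring, each coordinate of $\sum c_jv(Q(j))$ has absolute value less than $b$. Working upwards from the lowest digit, all these coordinates vanish.

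Hence $v(Q(j))$ agrees on $J$ with a nonconstant vector polynomial of degree at most $s$. Its squared norm is nonconstant and has degree at most $2s$. By induction, $|J|\le2^{t-1}\cdot2s$. ∎

**Lemma 7.** *Fix $0<c<1$. There is $K$ such that the following holds for large $N$. Put $N'=\lfloor N/2\rfloor$ and $\rho_0=\exp(-(\log N)^{c/2})$. Let $0<\delta\le\rho_0/2$ with $\delta N'\in\mathbb Z$. Then there is $C\subseteq[N']$ with*
$$|C|=\delta N',\qquad|C\cap[y]|\ge\delta y\quad(y\le N'),\tag{7}$$
*such that every progression $P\subseteq[N']$ of length $n$ satisfies:*

1. *$|C\cap P|\le\delta n+O(\delta N^{0.95}+\sqrt{\delta n\log N}+\log N)$;*
2. *$|C\cap P|\ll\delta n/\rho_0+\log N$;*
3. *$|C\cap P|\le K$ if $n\le\log^3N$ or $\delta n\le N^{-2/5}$.*

*Proof.* Take a prime $p\in[N,2N]$, put $M=\lceil\log^3N\rceil$, and fix $t$ with $1/(t+1)<c/2$. Colour $z\in\{0,\dots,p-1\}$ by Lemma 6 with $s=1$, and also by $\lfloor2Mz/p\rfloor$. The largest class $R_0$ has density $\rho\ge\rho_0$. For independent uniform $\alpha,\beta\in\mathbb F_p$, put
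$$R=\{x\in[N']:(\alpha x+\beta)\bmod p\in R_0\}.$$

If $\alpha\ne0$, then $R$ has at most $2^t$ points on any progression of length at most $M$. Indeed, the images in $R_0$ of three such points satisfy the affine relation between their indices modulo $p$. They lie in an interval shorter than $p/(2M)$, so they satisfy it in $\mathbb Z$. The images are therefore values of a nonconstant linear polynomial in the index, and Lemma 6 applies.

The events $x\in R$ are pairwise independent. For each $r\le N^{0.1}$ and each class modulo $r$ in $[N']$, consider the initial segments whose length is a positive multiple of $\lceil N^{0.9}\rceil$. There are at most $N^{0.2}$ segments in all. By Chebyshev's inequality, with probability $1-o(1)$ each contains its expected number of points of $R$ up to $N^{0.9}$. Progressions of larger difference have $O(N^{0.9})$ terms. So we can fix $\alpha\ne0$ and $\beta$ such that
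$$|R\cap P|=\rho|P|+O(N^{0.9})\quad\text{for every progression }P\subseteq[N'].$$

Let $C_0$ be a uniformly random subset of $R$ of size $\delta N'$. Then $|C_0\cap P|$ is hypergeometric, with mean
$$\mu\le\min\big(\delta n+O(\delta N^{0.95}),\ 2\delta n/\rho_0\big).$$
By the Chernoff bound, $|C_0\cap P|\le\mu+O(\sqrt{\mu\log N}+\log N)$ except with probability $N^{-3}$. If $\delta n\le N^{-2/5}$, then $\mu\le N^{-1/3}$, so $\Pr(|C_0\cap P|\ge9)\le\mu^9\le N^{-3}$. There are $O(N^2\log N)$ progressions, so some $C_0$ satisfies 1–3.

Finally, rotate $C_0$ cyclically in $[N']$, starting just after a point $y$ that minimizes $|C_0\cap[y]|-\delta y$. This gives (7). The rotation cuts each progression into at most two pieces, so 1–3 persist with larger constants. ∎

**Proposition 8.** *Let $g$ be regular of order $+\infty$, with $\log g(x)=o(x)$.*

*(a) For $k=1$ and $0\le\theta<1$, some family closed under subsets has $F(n)\asymp2^{\theta n}g(n)$.*

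*(b) If $g$ satisfies* (1), *then for every $k\ge1$ some closed family has $F(n)\asymp k^ng(n)$.*

*Proof.* Put $\kappa=1+1/k$ and $G=2^{\theta x}g$, with $\theta=0$ in (b). By l'Hôpital's rule, $x^{-2}\ll G''/G\ll1$. Define $\varphi$ by $\kappa^\varphi=G''$. Then $\varphi=\theta x+\psi$, where $\psi=\log_\kappa g+O(\log x)$ satisfies Lemma 5. In particular $\varphi$ is eventually concave, $\varphi'$ is bounded, and $\varphi-x\varphi'=\Delta>0$. By (6), it suffices to arrange that
$$b(n)\asymp\kappa^{\varphi(n)}\quad\text{for large }n.$$

**Construction.** Fix an integer $L$ with $\kappa^L\ge8$, and a sufficiently large integer $L'$. For large $N$, put $N'=\lfloor N/2\rfloor$ and $J=\{j:L'\le2^j\le N/4\}$. Define $\delta$ by
$$\delta N'=\lfloor\varphi(N)/2\rfloor-L|J|.$$
Then $0\le\varphi(N)-\delta N\ll\log N$.

Choose a *core* $C\subseteq[N']$ satisfying (7). In (a), define it by $|C\cap[y]|=\lceil\delta y\rceil$. In (b), use Lemma 7. Every interval of $L'$ integers has at least $L$ points outside $C$. This follows from $\delta\to\theta<1$ in (a), and from Lemma 7(3) in (b).

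Add to $C$ the point $1$, and $L$ new points from $[2^j,2^j+L')$ for each $j\in J$. Let $A_N$ be the union of this set and its mirror image under $x\mapsto N+1-x$. Then $|A_N|=\varphi(N)+O(1)$, and
$$|A_N\cap[y]|\ge\delta y+L\log_2(y+1)-O(1)\qquad(0\le y\le N').\tag{8}$$

In (a), let $\mathcal F$ consist of all translates of subsets of the sets $A_N$. In (b), take all translates of subsets of their traces. Subsets of $A_n$ containing $1$ and $n$ give $b(n)\ge k^{-2}\kappa^{|A_n|-2}\gg\kappa^{\varphi(n)}$.

**Preparation for the upper bound.** Every set counted by $b(n)$ is contained in the trace of some $A_N$ on a progression $P\subseteq[N]$ of length $n$. In (a), $P$ is an interval. Since $\sum_{S\subseteq T}k^{-|S|}=\kappa^{|T|}$, it suffices to cover these traces by sets $T$ of total weight $\sum\kappa^{|T|}\ll\kappa^{\varphi(n)}$. We make two observations.

First, $\varphi(x)/x$ decreases and $\varphi$ is concave. So for large real $x\le2N/3$,
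$$\delta x\le\tfrac23\varphi(3x/2)\le\varphi(x)-\tfrac13\Delta(x).\tag{9}$$

Second, uniformly in $N$, the traces of the added points are covered by $n^{O(1)}$ sets of size $O(\log n)$. These points lie in $2L'$ translates or reflections of $\{1,2,4,\dots\}$, so it is enough to consider that set. The positive terms of a progression of length $n$, other than the smallest, lie within a factor $n$ of each other. So at most $2+\log_2n$ terms are powers of $2$. If at least three are, then the positions and the ratio of the two largest determine the progression up to a power of $2$, and hence determine the trace. This leaves $O(n^3)$ possible traces.

**The range $n\le N<3n/2$.** Here $P$ is an interval. The concave function $\chi(x)=\varphi(x)-\delta x$ satisfies $\chi(2N/3)\ge\Delta(2N/3)/3\ge\chi(N)$, by (9) and Lemma 5. Hence $\chi(n)\ge\chi(N)$. Applying (8) at both ends gives
$$|A_N\cap P|\le\varphi(n)-L\log_2(N-n+1)+O(1).$$
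There are $N-n+1$ intervals for each $N$. Their total weight is $\ll\kappa^{\varphi(n)}\sum_{N\ge n}(N-n+1)^{-2}\ll\kappa^{\varphi(n)}$.

**The range $N\ge3n/2$ in (a).** The trace of the core and its mirror image has at most $\delta n+2$ points. It consists of at most two pieces, each a factor of the sequence $\lceil\delta(y+1)\rceil-\lceil\delta y\rceil$ or a reversed factor. Such a factor is determined by its length and by the position of $(\delta,\delta y\bmod1)$ relative to $O(n^2)$ lines. So there are $n^{O(1)}$ possibilities over all $N$. By (9), the total weight is at most $n^{O(1)}\kappa^{\varphi(n)-\Delta(n)/3}\ll\kappa^{\varphi(n)}$.

**The range $N\ge3n/2$ in (b).** Fix a small $\eta>0$ and split the range into three parts.

If $N\le n^{1.01}$, then $\delta N^{0.95}\le\varphi(n)n^{-0.04}$. Lemmas 5 and 7(1), with (9), give $|A_N\cap P|\le\varphi(n)-\Delta(n)/4$. There are at most $n^4$ pairs $(N,P)$, so their weight is $o(\kappa^{\varphi(n)})$.

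If $n^{1.01}<N\le e^{\eta\varphi(n)}$, Lemma 5 gives, for some $c'>0$,
$$\frac{\delta n}{\varphi(n)}\le\exp\Big(-\int_n^N\frac{\Delta(x)}{x\varphi(x)}\,dx\Big)\le\exp\big(-c'(\log N)^c\big)=o(\rho_0).$$
By Lemma 7(2), $|A_N\cap P|\le\varphi(n)/2$ if $\eta$ is small. The number of pairs $(N,P)$ is at most $e^{3\eta\varphi(n)}\le\kappa^{\varphi(n)/2}$. Their weight is at most $\kappa^{\varphi(n)}$.

Finally let $N>e^{\eta\varphi(n)}$, so that $n=N^{o(1)}$. If eventually $\varphi(x)\ge\sqrt x$, then $n\le\log^3N$. Otherwise $\delta n\le N^{-2/5}$. In both cases Lemma 7(3) shows that the core and its mirror image have $O(1)$ points on $P$. So these traces are covered by $n^{O(1)}$ sets of size $O(\log n)$, of total weight $n^{O(1)}\ll\kappa^{\varphi(n)}$. ∎

## 6. Sets of primes with a prescribed number of products

Lemma 3 cannot produce subquadratic complexity. For that range we need the following lemma. Its proof follows the classical Chebyshev–Wirsing method for multiplicative functions.

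**Lemma 9.** *Let $h(x)=x^\theta u(\log x)\to\infty$, where $u$ is regular and $\log u(y)=o(y)$. Suppose that either $0\le\theta<1$ and $u$ is polynomially bounded, or $\theta=1$ and $u$ is bounded. Then there is a set $\mathcal P$ of primes such that the number $H(x)$ of squarefree products of members of $\mathcal P$ up to $x$ satisfies $H\asymp h$.*

*Proof.* First let $\theta=0$. For large $i$, define $y_i$ by $u(y_i)=2^i$, and put one prime from $[e^{y_i},2e^{y_i}]$ into $\mathcal P$. Since $u$ has finite order, the $y_i$ grow at least geometrically. So the product of all members of $\mathcal P$ up to $x$ is at most $x^C$. Writing $\pi_{\mathcal P}$ for the counting function of $\mathcal P$, we get
$$2^{\pi_{\mathcal P}(x^{1/C})}\le H(x)\le2^{\pi_{\mathcal P}(x)},$$
and both sides are $\asymp h(x)$.

Now let $\theta>0$. If $u$ has a finite positive limit, replace it by $1$. Put $u_j=u(j)$, changing initial values to make $(u_j)_{j\ge0}$ positive and monotone. Note that $u_{j+1}/u_j\to1$. Set
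$$U_j=u_0+\dots+u_j,\qquad\nu_j=\log(U_j/U_{j-1})\asymp u_j/U_j.$$
If $u$ is nonincreasing, then $\nu_j\le1/j$. Otherwise $\theta<1$ and $u$ has finite order, so $\nu_j\ll1/j$.

For each large $j$, add primes from the block $(e^{j-1},e^j]$ to $\mathcal P$ until their sum $s_j=\sum p^{-\theta}$ reaches $\nu_j$ or the block is exhausted. Exhaustion can occur only for $\theta=1$. In that case $s_j=1/j+O(j^{-2})$, by the prime number theorem with its classical error term. So in all cases $s_j\asymp\nu_j$ and $s_j=\nu_j+O(j^{-2})$. Thus block $j$ contains $\asymp e^{\theta j}\nu_j$ members of $\mathcal P$, and
$$\prod_{p\in\mathcal P,\ p\le e^j}(1+p^{-\theta})\asymp U_j.\tag{10}$$

Below, $m$ runs over squarefree products of members of $\mathcal P$. Put $H_j=e^{-\theta j}H(e^j)$. We must show that $H_j\asymp u_j$. We have
$$\tfrac12\theta j\big(H(e^j)-e^{\theta j/2}\big)\le\sum_{m\le e^j}\log m\le\sum_{p\in\mathcal P}H(e^j/p)\log p,$$
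and therefore
$$H_j\ll e^{-\theta j/2}+\frac1j\sum_{i=2}^ji\nu_iH_{j+1-i}.\tag{11}$$
Let $K_j=\max_{1\le l<j}H_l/u_l$. For the upper bound it suffices to prove, for large $j$, that
$$H_j\le\big(\tfrac12K_j+O(1)\big)u_j.\tag{12}$$

*Suppose $u$ has finite order.* Then $u_j$, $U_j$ and $\nu_j$ change by bounded factors when $j$ does. The terms $i\le\varepsilon j$ in (11) contribute $O(\varepsilon K_ju_j)$, uniformly for $\varepsilon\le1/2$. By (10), the other terms contribute
$$\ll_\varepsilon\nu_j\sum_{l\le j}H_l\ll\nu_j\sum_{m\le e^j}m^{-\theta}\ll\nu_jU_j\asymp u_j.$$
This proves (12).

For the lower bound, weight by $m^{-\theta}$ the products $m$ whose prime factors are at most $e^{\varepsilon j}$. The mean of $\log m$ is $\ll\sum_{i\le\varepsilon j}i\nu_i\ll\varepsilon j$. For small $\varepsilon$, Markov's inequality and (10) give $\sum_{m\le e^{j/3}}m^{-\theta}\gg U_j$. Multiply each $m\le e^{j/3}$ by the members of $\mathcal P$ in block $\lfloor j-\log m\rfloor$. There are $\gg e^{\theta j}m^{-\theta}\nu_j$ of these, and all resulting products are distinct. So $H_j\gg\nu_jU_j\asymp u_j$.

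*Suppose $u$ has order $-\infty$.* Then $U_j\asymp1$ and $\nu_j\asymp u_j$, so the primes alone give $H_j\gg u_j$. Apply Lemma 5 to $\psi=-\log u$. For large $l\le(j+1)/2$, concavity gives $u_lu_{j+1-l}\le e^{-\Delta(l)}u_{j+1}$. Hence
$$u_lu_{j+1-l}\ll l^{-3}u_j\qquad(1\le l\le(j+1)/2).$$
The terms $i\le(j+1)/2$ in (11) thus contribute $O(K_ju_j/j)$. In the other terms put $l=j+1-i$. Those with $l>l_0$ contribute $O(K_ju_j/l_0^2)$, and those with $l\le l_0$ contribute $O_{l_0}(u_j)$. Taking $l_0$ large proves (12). ∎

## 7. Proofs of Theorems B and C

If $g\asymp1$, take a constant word for $k=1$. For $k\ge2$, apply Corollary 4 to $\mathcal F=\{\emptyset\}$. These words use only $k$ letters.

If $g$ has infinite order, use Proposition 8(b) and Corollary 4.

It remains to treat $g\gg x$ of finite order $\alpha$. Put $h=g/x$ and $\theta=\alpha-1$. By (6), a family with $\sum_{m\le n}b(m)\asymp h(n)$ has $F(n)\asymp k^ng(n)$. There are four cases.

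**Case 1: $g\gg x^2$, and either $k\ge2$ or $\alpha>2$.** Choose an integer $t\ge1$ with $x^t\ll h\ll x^{t+1}$. Call a set *primitive* if its differences have greatest common divisor $1$. There are $\gg2^{j(t+1)}$ primitive $(t+2)$-sets with minimum $1$ and maximum in $(2^j,2^{j+1}]$. For each large $j$, select $\asymp h(2^j)$ of them.

Let $\mathcal F$ consist of their translates and of all sets with at most $t+1$ elements. A trace of a primitive set is either a translate of it or has fewer elements, so $\mathcal F$ is closed. Also $\sum_{m\le n}b(m)\asymp h(n)$. Apply Corollary 4.

**Case 2: $k\ge2$ and $g=o(x^2)$.** Choose a set $\mathcal D$ of positive integers, closed under divisors, with $|\mathcal D\cap[n]|\asymp h(n)$. If $\theta=1$, take the products in Lemma 9. If $\theta<1$, take $1$ together with $\lfloor h(2^{j+1})\rfloor-\lfloor h(2^j)\rfloor$ primes from $(2^j,2^{j+1}]$ for each large $j$.

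The sets with at most one element, and the pairs whose difference lies in $\mathcal D$, form a closed family. Apply Corollary 4.

**Case 3: $k=1$, $\alpha=2$ and $\lambda=g/x^2\to\infty$.** There are $\gg4^j$ reduced fractions in $(0,1)$ with denominator in $(2^j,2^{j+1}]$. For each large $j$, select $2^j(\lfloor\lambda(2^{j+1})\rfloor-\lfloor\lambda(2^j)\rfloor)$ of them. The sum of $1/q$ over the selected fractions with denominator $q\le n$ is then $\asymp\lambda(n)$.

Let $\mathcal L$ consist of the binary words with at most two ones, and those with exactly three ones, at positions $x<y<z$ with $(y-x)/(z-x)$ selected. A fraction with denominator $q$ accounts for $O(n^2/q)$ triples in $[n]$. It accounts for none if $q\ge n$, and for $\gg n^2/q$ if $q\le n/2$. So $\mathcal L$ has $\asymp g(n)$ words of length $n$. Every sample lies in $\mathcal L$ up to reversal, and Lemma 3 applies.

**Case 4: $k=1$ and $g\ll x^2$.** Write $h(x)=x^\theta u(\log x)$. We use Toeplitz words of the kinds considered in [4, 8], and the following observation.

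> (∗) Let $n\ge8$. Suppose a word is obtained by changing exactly one letter in a window of length $n$ of a sequence of period at most $n/8$. Then the word determines the periodic sequence and the changed position.

Indeed, two such sequences agree on at least $(n-2)/3\ge n/4$ consecutive positions. They coincide by the Fine–Wilf theorem.

*Case 4a: $h\to\infty$ and $u$ is polynomially bounded.* Let $p_1<p_2<\cdots$ be the primes given by Lemma 9. Put
$$\iota(n)=\min\{i:p_i\nmid n\},\qquad w(n)=\iota(n)\bmod2.$$
This word is Toeplitz.

In a progression of length $n$ and difference $r$, choose a term $s$ for which $j=\iota(s)$ is largest. Let $I=\{i<j:p_i\nmid r\}$. For every other term $s+rm$, the value $\iota(s+rm)$ is the least $i\in I$ with $p_i\nmid m$, or $j$ if there is none.

Since $0<|m|<n$, this rule is unchanged if we replace $I$ by its longest initial segment $I'$ with $\prod_{i\in I'}p_i\le n$, and $j$ by the next element $j'$ of $I\cup\{j\}$. The word is therefore determined by $I'$, the position of $s$, and the parities of $j$ and $j'$. So $a_w(n)\le4nH(n)$.

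Conversely, let $I\ne\emptyset$ satisfy $\prod_{i\in I}p_i\le n/8$. Choose $j$ with $p_j>n$ and $j\not\equiv\max I\pmod2$. Let $r$ be the product of the $p_i$ with $i<j$ and $i\notin I$, and choose $s>rn$ with $\iota(s)=j+1$. Define $y(m)$ to be the parity of the least $i\in I$ with $p_i\nmid m$, or of $j$ if there is none. For $|m|<n$, the letter $w(s+rm)$ differs from $y(m)$ exactly when $m=0$.

The function $y$ depends on $m\bmod p_i$ for every $i\in I$, because $i$ differs in parity from one of $j$ and $\max I$. So its least period is $\prod_{i\in I}p_i$. By (∗), the $n$ windows containing $m=0$ give distinct words, also as $I$ varies. Hence $a_w(n)\ge n(H(n/8)-1)$, and $a_w\asymp g$.

*Case 4b: the remaining functions.* For a binary word $z=z_0z_1\cdots$, consider the Toeplitz word $w(n)=z_{v(n)}$, where $v$ is the $2$-adic valuation. Put $J=\lceil\log_2n\rceil$.

On a progression of length $n$ and difference $r$, either $v$ is constant or it has a unique maximum, at a term $s$. In the second case $v(s+rm)=v(r)+v(m)$ for all other terms, and $v(m)<J$. Hence
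$$a_w(n)\le2+2n\,p_z(J),\tag{13}$$
where $p_z$ is the factor complexity of $z$.

If $h$ is bounded, take $z=0101\cdots$. Then $w$ is the period-doubling word, which is not eventually periodic. By (13) and the Morse–Hedlund theorem, $a_w(n)\asymp n$.

Otherwise $u$ has order $+\infty$, and so $\theta<1$. Proposition 8(a) gives a binary language $\mathcal L$ with $F(J)\asymp h(2^J)$ words of length $J$. It is closed under factors and under adding zeros at either end. List its nonempty words as $x_1,x_2,\dots$ and put
$$z=x_10^{e_1}x_20^{e_2}\cdots,$$
where $e_i$ is the length of the prefix ending with $x_i$. A factor of length $J$ outside $\mathcal L$ meets both $x_i$ and $x_{i+1}$ for some $i$. It then starts within the first $e_i\le J$ positions. So $p_z(J)\le F(J)+J$, and (13) gives $a_w\ll g$.

For the lower bound, take $x\in\mathcal L$ of length $J-4$, and an occurrence of $x0^4$ at position $a$ of $z$. Choose $a'>a+J$ with $z_{a'}=1$. For $0<|m|<n$, the letter $w(2^{a'}+2^am)$ is the letter of $x0^4$ with index $v(m)$, counted from $0$. These letters follow a sequence of period $2^{J-4}\le n/8$ that vanishes at multiples of $2^{J-4}$ and determines $x$. The letter at $m=0$ is $1$. By (∗), $a_w(n)\ge nF(J-4)\gg g(n)$.

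This proves Theorem B. ∎

**Proof of Theorem C.** Sufficiency is Theorem B, together with the fact that only $k$ letters were used when $g\asymp1$.

Conversely, suppose $a_w\asymp f$. Take $k$ from Theorem A and put $g=f/k^n$. If $g\not\asymp1$, then $k<d$, and Theorem A(ii) gives $g\gg n$. Theorem A(i) and (2) give the upper bound in (1) for any $0<c<\min(1,\varepsilon_\ell)$. ∎

**Remark.** The bound (2) is needed for this last step. Let $\mathcal L$ consist of the indicator words of sets with no $\ell$-term progression, and let $F(n)$ count those of length $n$. This language contains its samples, and $2^{r_\ell(n)}\le F(n)\le e^{o(n)}$. Lemma 3 with $f=n^3F$ gives a binary Toeplitz word with
$$2^{r_\ell(n)}\le a_w(n)\le e^{o(n)}.$$
Together with Theorem A(i), this shows that (2) holds for all $\ell$ if and only if every binary word has either $a_w(n)=2^n$ for all $n$, or $a_w(n)\ll\exp(ne^{-(\log n)^c})$ for some $c>0$.
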